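\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathtools,bm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{fullpage}

\newcommand{\ot}{\leftarrow}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\title{Optimal Additive Loss in Online Max-min Fair Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Indivisible items with values in $[0,1]$ must be assigned online to $n$ agents so as to maximize the smallest utility.
Kawase and Sumita showed that the best asymptotic competitive ratio under adversarial arrival is $1/n$, and gave a deterministic algorithm that guarantees $\frac{1-\epsilon}{n}\OPT-(n!)^2/\epsilon^n$.
We determine the optimal additive term up to absolute constant factors, for every $n\ge2$, with and without randomization.
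Our main result is a parameter-free deterministic algorithm that guarantees $\OPT/n-26\sqrt{\OPT/n}$ and uses $O(n)$ operations per item.
In fact, an agent whose proportional share is $\mu$ always holds at least $\mu-26\sqrt{\mu}$.
We also give a polynomial-time randomized algorithm that guarantees $\OPT/n-O(1)$ in expectation against an oblivious adversary, where the constant depends neither on the number of agents nor on the number of items.
We prove matching impossibility results for both algorithms.
\end{abstract}

\section{Introduction}
This paper asks how much the worst-off agent must lose when indivisible items are divided online.
Consider two advertisers who share a stream of $m=2\cdot10^{12}$ impressions.
A typical impression is worth about $1$ to the first and about $10^{-6}$ to the second (Table~\ref{tbl:toy}).
A rule that promises each of them half of her total value, up to an error of order $\sqrt m$, serves the first advertiser well but promises nothing to the second.
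We would like to measure each agent's error against her own share, although nobody knows in advance whose share will be small.

\begin{table}[htb]
\centering
\caption{Two ways of measuring the error}\label{tbl:toy}
\tabcolsep=2mm
\begin{tabular}{c|cccc}
\toprule
 & typical value & share & $\sqrt{m/2}$ & $\sqrt{\text{share}}$\\\midrule
first advertiser & $1$ & $10^{12}$ & $10^6$ & $10^6$\\
second advertiser & $10^{-6}$ & $10^{6}$ & $10^6$ & $10^3$\\
\bottomrule
\end{tabular}
\end{table}

Making the smallest utility large is a classical goal, known offline as the Santa Claus problem~\cite{BS06}.
Online allocation arises whenever items cannot be stored, as in food banks and advertising~\cite{AW20}.

We use the model of Kawase and Sumita~\cite{KS}.
There is a set $N=\{1,\dots,n\}$ of agents, where $n\ge2$, and the items of $M=\{e_1,\dots,e_m\}$ arrive in this order.
When $e$ arrives, the values $v_i(e)\in[0,1]$ are revealed, and $e$ must be given to one agent for good.
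The algorithm does not know $m$.
Valuations are additive, and $A_i$ denotes the bundle of agent $i$.
We call $\mu_i\coloneqq v_i(M)/n$ her \emph{share}.

The objective is the \emph{egalitarian social welfare} $\min_i v_i(A_i)$, whose offline optimum we denote by $\OPT$.
On adversarial inputs, no online algorithm can guarantee more than a $1/n$ fraction of $\OPT$, even asymptotically~\cite{KS}.
We therefore study the \emph{additive loss}, that is, the amount by which an algorithm falls short of $\OPT/n$.
Improving this term is the first open direction listed in~\cite{KS}.

\subsection{Related work}
The main theorem of Kawase and Sumita~\cite{KS} is a polynomial-time deterministic algorithm that, given $\epsilon\in(0,1)$, achieves
\begin{equation}\label{eq:KS}
v_i(A_i)\ge(1-\epsilon)\mu_i-(n!)^2/\epsilon^n\qquad(\forall i\in N).
\end{equation}
They also bound the loss of uniformly random allocation by $O(\sqrt{\OPT\log\OPT})$, and deduce nonconstructively that a deterministic algorithm with this loss exists.
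In the other direction, they show that deterministic algorithms lose $\Omega(\OPT^{1/2-\delta})$ for fixed $n$ and $\delta>0$.
Hajiaghayi et al.~\cite{HKPS22}, who mainly treat random arrival order, give the bound $\frac{1-\epsilon}{n}\OPT-O(n\log n/\epsilon^3)$ for random allocation.

Since $\mu_i\ge\OPT/n$, results on envy and proportionality also apply to our problem.
Benad\`e et al.~\cite{BKPP18} obtain envy $\tilde O(\sqrt{m/n})$ deterministically.
Kahana et al.~\cite{KSH26} keep every agent within $O(\log n+\sqrt{m\log n/n})$ of her share without knowing $m$.
These errors grow with $m$, which can be arbitrarily large compared with $\OPT$.
When each agent's largest item value is known, Choo et al.~\cite{Choo25} guarantee a $1/n$ fraction of each share up to one item.
Du and Sun~\cite{DS26} improved the fraction to $1/2$, and Neoh and Teh~\cite{NT26} independently improved it to $19/30$.
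Both papers use a potential formed from the reciprocals of the agents' slacks, and that potential is the starting point of our deterministic algorithms.

Against an oblivious adversary, Halpern et al.~\cite{HPVX25} connect envy to online discrepancy and obtain envy $O(\sqrt{\log m})$ with high probability for fixed $n$.
The underlying tool is the subgaussian online signing of Kulkarni et al.~\cite{KRR24}, for which Aden-Ali~\cite{AA26} gave a linear-time algorithm.
Rounding the equal split with this tool leaves each agent with a subgaussian error of constant scale.
Taking the worst of the $n$ errors then bounds the expected loss by $O(\sqrt{\log n})$.

\subsection{Our results}
We find the order of the optimal additive term in the three settings of Table~\ref{tbl:summary}.

\begin{table}[ht]
\centering
\caption{Additive terms under adversarial arrival. The constants in the last column are absolute. The first row is stated for $\OPT\ge n$; for smaller values the answer is $\Theta(\OPT/n)$.}\label{tbl:summary}
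\tabcolsep=1.5mm
\begin{tabular}{l|ll}
\toprule
 & From earlier work & This paper\\\midrule
Det., ratio $1/n$ & $O(\sqrt{\OPT\log\OPT})$, nonconstructive~\cite{KS} & $\Theta(\sqrt{\OPT/n})$ {\scriptsize(Thms.~\ref{thm:main}, \ref{thm:det_hard})}\\
Det., ratio $(1-\epsilon)/n$ & $(n!)^2/\epsilon^n$~\cite{KS} & $\Theta((1-\epsilon)/\epsilon)$ {\scriptsize(Thms.~\ref{thm:fixed}, \ref{thm:det_hard})}\\
Rand., ratio $1/n$ & $O(\sqrt{\log n})$, using~\cite{KRR24,AA26} & $\Theta(1)$ {\scriptsize(Thms.~\ref{thm:rand}, \ref{thm:rand_hard})}\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Deterministic algorithms}
Our main result is an algorithm with
\[
v_i(A_i)\ge\mu_i-26\sqrt{\mu_i}\qquad(\forall i\in N)
\]
on every input (Theorem~\ref{thm:main}).
There is no parameter $\epsilon$ and no logarithmic factor, and the bound for an agent does not involve the shares of the others.

We first observe that the reciprocal potential of~\cite{DS26,NT26}, started from a larger slack, replaces $(n!)^2/\epsilon^n$ in \eqref{eq:KS} by $(1-\epsilon)/\epsilon$ (Theorem~\ref{thm:fixed}).
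The difficulty is that the best choice for agent $i$ is $\epsilon\approx1/\sqrt{\mu_i}$, which is unknown and differs between agents.
As noted in~\cite{KS}, tuning $\epsilon$ by the current objective value fails.
We give each agent her own parameter $\epsilon_i$ and restart the potential whenever the \emph{average} of these parameters reaches the next power of $1/4$.
A potential with a heavier tail lets us charge most of the cost of a restart to the agents with large shares.

The matching impossibility result (Theorem~\ref{thm:det_hard}) uses an adversary that makes a strictly concave potential decrease by the same amount whoever receives the item.

\subsubsection{Randomized algorithms}
Against an oblivious adversary, the expected loss can be made an absolute constant (Theorem~\ref{thm:rand}), and a constant loss is necessary for every $n$ (Theorem~\ref{thm:rand_hard}).
The new ingredient is a fractional allocation in which, for each $r$, only $\mathrm{poly}(r)$ agents are vulnerable to a rounding error of size $r$.
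This removes the cost of taking the worst of $n$ errors.

\medskip
Section~\ref{sec:pre} fixes notation.
Sections~\ref{sec:det} and~\ref{sec:rand} contain the deterministic and randomized algorithms, and Section~\ref{sec:hard} shows that they are optimal.
Section~\ref{sec:conclusion} lists the remaining questions.

\section{Preliminaries}\label{sec:pre}
For an input sequence $\sigma$, we write $\ALG(\sigma)$ for the egalitarian social welfare reached by an online algorithm and $\OPT(\sigma)$ for the offline optimum.
No agent can receive more than all of $M$, so $\mu_i\ge\OPT(\sigma)/n$ for every $i$.
For randomized algorithms the adversary is oblivious, meaning that $\sigma$ is fixed before any random choice is made.
We write $\chi_i$ for the $i$th unit vector and $t_+$ for $\max\{t,0\}$.
In running times, an arithmetic operation on reals, an evaluation of an elementary function, and a uniform sample from $[0,1]$ each count as one operation.

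For a real random variable $Z$, let
\[
\|Z\|_\psi\coloneqq\inf\{c>0:\ \E[e^{|Z|/c}]\le2\}.
\]
This is the usual subexponential norm.
It satisfies the triangle inequality, whatever the dependence between the summands, by convexity of the exponential function.

\section{Deterministic Algorithms}\label{sec:det}
Both algorithms in this section maintain a \emph{balance} $y_i>0$ for every agent and a potential $\sum_i f(y_i)$, where $f$ is decreasing.
Given \emph{discounts} $\epsilon_1,\dots,\epsilon_n\in[0,1]$, they treat an item $e$ with values $v_i=v_i(e)$ by the following \emph{$f$-step}.
\begin{enumerate}
\item Charge each agent her discounted share of the item: $z_i\coloneqq y_i-(1-\epsilon_i)v_i/n$.
\item Give $e$ to an agent $i^*$ who maximizes $g_i\coloneqq f(z_i)-f(z_i+v_i)$.
\item Set $y_{i^*}\ot z_{i^*}+v_{i^*}$, and $y_i\ot z_i$ for $i\ne i^*$.
\end{enumerate}
The step is \emph{valid} if all $z_i$ are positive.
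Suppose that agent $i$ starts with balance $\rho_i$ and a set $S$ of items is treated by valid steps, with discount $\epsilon_i(e)$ for item $e$.
Her final balance is positive, and so
\begin{equation}\label{eq:account}
v_i(A_i\cap S)\ge\sum_{e\in S}(1-\epsilon_i(e))\frac{v_i(e)}{n}-\rho_i.
\end{equation}

\subsection{A Common Discount}
We begin with the direct counterpart of \eqref{eq:KS}.
The case $\epsilon=1/2$ is essentially the reciprocal-potential argument of~\cite{DS26,NT26}.

\begin{theorem}\label{thm:fixed}
Let $\epsilon\in(0,1)$ and $f(y)=1/y$.
Start all balances at $(1-\epsilon)/\epsilon$, and treat every item by an $f$-step with all discounts equal to $\epsilon$.
Then $v_i(A_i)\ge(1-\epsilon)\mu_i-(1-\epsilon)/\epsilon$ for all $i\in N$.
\end{theorem}

We bound the effect of one step in a form that also covers the potential used later.
Put $g\coloneqq\max_ig_i$.

\begin{lemma}\label{lem:step}
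Let $f(y)=h(1/y)$, where $h$ is increasing and concave.
A valid $f$-step increases $\sum_if(y_i)$ by at most
\begin{equation}\label{eq:step}
\frac1n\sum_{i\in N}(1-\epsilon_i)\Bigl(1+\frac{v_i}{y_i}\Bigr)g_i-g.
\end{equation}
\end{lemma}
\begin{proof}
The increase equals $\sum_i(f(z_i)-f(y_i))-g$.
Agents with $v_i=0$ contribute nothing to this sum.
For any other agent we have $z_i\le y_i\le z_i+v_i$, and
\[
\frac1{y_i}=\frac{1-\lambda_i}{z_i}+\frac{\lambda_i}{z_i+v_i},
\qquad\text{where}\quad
\lambda_i=\frac{1-\epsilon_i}{n}\cdot\frac{z_i+v_i}{y_i}\in[0,1].
\]
Concavity of $h$ gives $f(y_i)\ge(1-\lambda_i)f(z_i)+\lambda_if(z_i+v_i)$, that is, $f(z_i)-f(y_i)\le\lambda_ig_i$.
The claim follows because $z_i\le y_i$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:fixed}]
We show by induction that all steps are valid and that $\frac1n\sum_i1/y_i\le\epsilon/(1-\epsilon)$.
The inequality holds initially.
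As $n\ge2$, it implies $y_i>\frac{1-\epsilon}{\epsilon n}>\frac{1-\epsilon}{n}$, so the next step is valid.
Moreover, \eqref{eq:step} is at most $(1-\epsilon)(1+\frac{\epsilon}{1-\epsilon})g-g=0$, so the inequality is preserved.
Now apply \eqref{eq:account}.
\qed\end{proof}

\subsection{Individual Discounts}
From now on, let
\[
f(y)\coloneqq\frac1y+\frac1{\sqrt y}.
\]
Each agent uses a discount of order $1/\sqrt{\mu}$, where $\mu$ is her share of the items seen so far.
The discounts only decrease.
We divide time into phases according to their average and assign fresh balances at the start of every phase; see Algorithm~\ref{alg:det}.

By \eqref{eq:account}, every fresh balance counts toward the agent's loss, and an agent with a small share may live through arbitrarily many phases.
This is the reason for the term $1/\sqrt y$.
With it, once the average discount is below her own, her fresh balances can decrease geometrically.
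The term $1/y$ keeps the steps valid.

\begin{algorithm}[htb]
\caption{Deterministic algorithm with loss $O(\sqrt{\OPT/n})$}\label{alg:det}
Let $s_i\ot0$ for each $i\in N$\;
\ForEach{arriving item $e$}{
  Let $s_i\ot s_i+v_i(e)/n$ and $\epsilon_i\ot6/\sqrt{\max\{s_i,36\}}$ for each $i\in N$\;
  Let $k\ge1$ be the integer with $4^{-k}<\frac1n\sum_i\epsilon_i\le4^{1-k}$, and let $\epsilon\ot4^{-k}$\;
  \If{$e$ is the first item or $k$ has changed}{
    Let $\beta_i\ot16\sqrt\epsilon/(4\epsilon+\epsilon_i)$ and $y_i\ot\beta_i^2+2\beta_i$ for each $i\in N$\;\label{line:reset}
  }
  Treat $e$ by an $f$-step with discounts $\epsilon_1,\dots,\epsilon_n$\;
}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:det} uses $O(n)$ operations per item.
On every input sequence $\sigma$ it achieves $v_i(A_i)\ge\mu_i-26\sqrt{\mu_i}$ for all $i\in N$, and hence
\[
\ALG(\sigma)\ge\frac{\OPT(\sigma)}{n}-26\sqrt{\frac{\OPT(\sigma)}{n}}.
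\]
\end{theorem}

The key point is that only the average discount is needed to control the potential.

\begin{lemma}\label{lem:invariant}
Let $0<\epsilon\le1/4$.
Suppose that $\frac1n\sum_i\epsilon_i\ge\epsilon$ and
\begin{equation}\label{eq:invariant}
\frac1n\sum_{i\in N}f(y_i)\le\frac{\sqrt\epsilon}{2}.
\end{equation}
Then the $f$-step is valid for any item, and \eqref{eq:invariant} holds after it.
\end{lemma}
\begin{proof}
By \eqref{eq:invariant} we have $\frac1n\sum_i1/y_i\le1/4$.
Thus $y_i\ge4/n$ and $z_i\ge y_i-1/n\ge\frac34y_i$.
So the step is valid, and $f(z_i)\le\frac43f(y_i)$.
Lemma~\ref{lem:step} applies with $h(t)=t+\sqrt t$, and it remains to show that \eqref{eq:step} is nonpositive.

If $v_i\le\epsilon y_i$ for every $i$, then \eqref{eq:step} is at most $(1-\epsilon)(1+\epsilon)g-g\le0$.

Otherwise, some agent $p$ has $v_p>\epsilon y_p$, and in particular $1/y_p>\epsilon$.
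We show that the largest gain $g$ then exceeds the average gain by a constant factor.
Since $f$ is convex and decreasing,
\begin{align*}
g\ge g_p\ge f(y_p)-f\bigl((1+\epsilon)y_p\bigr)
&=\frac1{y_p}\cdot\frac{\epsilon}{1+\epsilon}+\frac1{\sqrt{y_p}}\Bigl(1-\sqrt{1-\tfrac{\epsilon}{1+\epsilon}}\Bigr)\\
&\ge\frac{\epsilon}{1+\epsilon}\Bigl(\epsilon+\frac{\sqrt\epsilon}{2}\Bigr)\ge\frac{\epsilon^{3/2}}{2}.
\end{align*}
On the other hand, $v_i\le1$ gives $g_i\le|f'(z_i)|=z_i^{-2}+\frac12z_i^{-3/2}\le\frac12f(z_i)^3$ for every $i$.
As $g_i/g\in[0,1]$, we obtain
\[
\frac{g_i}{g}\le\Bigl(\frac{g_i}{g}\Bigr)^{1/3}\le\frac{f(z_i)}{\sqrt\epsilon}\le\frac{4f(y_i)}{3\sqrt\epsilon}.
\]
Averaging and using \eqref{eq:invariant} yields $\frac1n\sum_ig_i\le\frac23g$.
Therefore \eqref{eq:step} is at most
\[
\frac1n\sum_{i\in N}g_i+\frac gn\sum_{i\in N}\frac1{y_i}-g\le\Bigl(\frac23+\frac14-1\Bigr)g\le0,
\]
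as required.
\qed\end{proof}

It remains to add up the discounts and the fresh balances.

\begin{proof}[of Theorem~\ref{thm:main}]
The running time is clear.
The index $k$ never decreases, and we call the period in which it has a given value \emph{phase $k$}.
After line~\ref{line:reset} we have $\sqrt{y_i}\le\beta_i+1$, and so $f(y_i)=(1+\sqrt{y_i})/y_i\le1/\beta_i$.
The average discount is at most $4\epsilon$, so
\[
\frac1n\sum_{i\in N}f(y_i)\le\frac{4\epsilon+4\epsilon}{16\sqrt\epsilon}=\frac{\sqrt\epsilon}{2}.
\]
Throughout the phase the average discount exceeds $\epsilon$.
By Lemma~\ref{lem:invariant}, all steps are valid.

Fix an agent $i$.
We may assume $\mu_i\ge36$, since otherwise $\mu_i-26\sqrt{\mu_i}\le0$.
Let $\rho_k$ be her fresh balance in phase $k$, with $\rho_k=0$ if that phase does not occur.
Summing \eqref{eq:account} over the phases gives
\begin{equation}\label{eq:total}
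v_i(A_i)\ge\mu_i-\sum_{e\in M}\epsilon_i(e)\frac{v_i(e)}n-\sum_{k\ge1}\rho_k.
\end{equation}
An item that raises $s_i$ from $s$ to $s'>s$ contributes at most $6(s'-s)/\sqrt{s'}\le12(\sqrt{s'}-\sqrt s)$ to the first sum.
Hence that sum is at most $12\sqrt{\mu_i}$.

For the second sum, put $\theta=6/\sqrt{\mu_i}$ and $t_k=4^{1-k}$.
Her discount is always at least $\theta$, so
\[
\rho_k\le\frac{64\,t_k}{(t_k+\theta)^2}+\frac{16\sqrt{t_k}}{\theta}.
\]
For $t>0$ we have $(t/2+\theta)(2t+\theta)=(t+\theta)^2+t\theta/2\le\frac98(t+\theta)^2$, and thus
\[
\frac{t}{(t+\theta)^2}\le\frac34\Bigl(\frac1{t/2+\theta}-\frac1{2t+\theta}\Bigr).
\]
These differences telescope along $t=t_1,t_2,\dots$, because $t_k/2=2t_{k+1}$.
Together with $\sum_k\sqrt{t_k}=2$, this gives $\sum_k\rho_k\le(48+32)/\theta\le14\sqrt{\mu_i}$.
Substituting into \eqref{eq:total} proves the bound for agent $i$.

Finally, $(\mu-26\sqrt\mu)_+$ is nondecreasing in $\mu$ and $\mu_i\ge\OPT(\sigma)/n$, which gives the bound on $\ALG(\sigma)$.
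\qed\end{proof}

\begin{remark}
The algorithm of~\cite{KS} does not need to know the largest value $\eta=\max_{i,e}v_i(e)$, and we can dispense with it as well.
Divide all values by the smallest number $2^\ell$ ($\ell\in\mathbb Z$) that bounds the values seen so far, and restart Algorithm~\ref{alg:det} whenever this number changes.
(Initial items that nobody values are allocated arbitrarily.)
The numbers used sum to at most $4\eta$.
By the Cauchy--Schwarz inequality, $v_i(A_i)\ge\mu_i-52\sqrt{\eta\mu_i}$ for all $i\in N$.
\end{remark}

\section{Randomized Algorithm}\label{sec:rand}
Our randomized algorithm computes a deterministic fractional allocation $x(e)=(x_1(e),\dots,x_n(e))$ of each item and immediately rounds it.
The fractional allocation never looks at the outcome of the rounding.

\begin{theorem}\label{thm:rand}
There is a polynomial-time randomized online algorithm such that, for every $n$, every input sequence $\sigma$, and every $t\ge0$,
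\[
\E[\ALG(\sigma)]\ge\frac{\OPT(\sigma)}n-7000
\quad\text{and}\quad
\Pr\Bigl[\ALG(\sigma)<\frac{\OPT(\sigma)}n-7000-t\Bigr]\le e^{-t/124}.
\]
\end{theorem}

We have not optimized the constants.
Throughout the section, let $\Lambda=\OPT(\sigma)/n$, $L=\lceil\log_2n\rceil$, and $R=\{2,4,\dots,2^L\}$.

\subsection{Fractional Allocation}
We start from the equal split and modify it by one \emph{fund} for each $r\in R$.
Fund $r$ tries to grant every agent an extra value of $r$, using items that she values above $1/r$.
It keeps a set $U_r$ of agents who are still waiting, the set $P_r$ of items it has used, and the value $G_{r,i}$ it has granted to each agent $i$.
While many agents are waiting, they pay for each other's grants, and an agent who has paid too much leaves.
Once few are waiting, everybody pays.
Algorithm~\ref{alg:frac} gives the details.

\begin{algorithm}[htb]
\caption{Fractional allocation}\label{alg:frac}
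Let $U_r\ot N$, $P_r\ot\emptyset$, and $G_{r,i}\ot0$ for all $r\in R$ and $i\in N$\;
\ForEach{arriving item $e$}{
  Let $x_i(e)\ot1/n$ for each $i\in N$\;
  \ForEach{$r\in R$ such that $v_i(e)>1/r$ for some $i\in U_r$}{
    Let $i$ be the smallest such agent, and add $e$ to $P_r$\;
    Call this use of fund $r$ \emph{early} if $|U_r|>n/r^3$, and \emph{late} otherwise\;
    Let $D\ot U_r$ if the use is early, and $D\ot N$ if it is late\;
    Decrease $x_p(e)$ by $1/(nr^2)$ for each $p\in D$\tcp*{payments}
    Increase $x_i(e)$ by $|D|/(nr^2)$ and $G_{r,i}$ by $v_i(e)|D|/(nr^2)$\tcp*{grant}
    \lIf{$G_{r,i}\ge r$}{remove $i$ from $U_r$}
    \lIf{the use is early}{remove from $U_r$ every $p$ with $v_p(P_r)\ge2nr$}
  }
}
\end{algorithm}

The entries of $x(e)$ sum to $1$, and they are nonnegative because $\sum_{r\in R}r^{-2}<1$.
For $S\subseteq M$, write $w_i(S)=\sum_{e\in S}v_i(e)x_i(e)$.

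\begin{lemma}\label{lem:fund}
For all $r\in R$, $i\in N$, and $S\subseteq M$, we have
\[
|P_r|\le2nr^7,\qquad w_i(S)\ge v_i(S)/n-5,\qquad w_i(M)\ge\mu_i-5+G_{r,i}.
\]
\end{lemma}
\begin{proof}
A single grant is worth at most $1$ and is made only when $G_{r,i}<r$.
Hence $G_{r,i}\le2r$ at all times.
Every use of fund $r$ has $|D|>n/r^3$, so it grants a value of at least $r^{-6}$.
This gives $|P_r|\le2nr^7$.

Next we bound the value that an agent $p$ pays into fund $r$.
All early uses precede all late ones, and she pays in an early use only if $v_p(P_r)<2nr$ held before it.
Her early payments are therefore worth at most $(2nr+1)/(nr^2)\le3/r$ to her.
The late grants go to at most $n/r^3$ agents, so they total at most $2n/r^2$, and each is worth at least $r^{-3}$.
Thus there are at most $2nr$ late uses, which cost her at most $2/r$.
Over all funds she pays at most $\sum_{r\in R}5/r\le5$, and the two remaining inequalities follow.
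\qed\end{proof}

For $r\in\{1\}\cup R$, let $M_{i,r}=\{e\in M:v_i(e)\le1/r\}$.
We call agent $i$ \emph{$r$-safe} if
\[
\text{(a)}\quad w_i(M)\ge\Lambda-6+r\qquad\text{or}\qquad\text{(b)}\quad w_i(M_{i,r})\ge\Lambda-6.
\]
In case (a) she has a margin of $r$.
In case (b) she relies only on small items, whose rounding error will be $r$ times smaller.
By Lemma~\ref{lem:fund}, every agent is $1$-safe.

\begin{lemma}\label{lem:safe}
For each $r\in R$, at most $2r^7$ agents are not $r$-safe.
\end{lemma}
\begin{proof}
Let $(A_1^*,\dots,A_n^*)$ be an optimal allocation, and consider the final state of fund $r$.
The bundles $A_i^*$ are disjoint and $|P_r|\le2nr^7$.
It therefore suffices to show that every agent $i$ with $|A_i^*\cap P_r|\le n$ is $r$-safe.
There are three cases, and in each we apply Lemma~\ref{lem:fund}.

If $i$ is still in $U_r$, then $P_r$ contains every item that she values above $1/r$.
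Hence $v_i(M_{i,r})\ge v_i(A_i^*\setminus P_r)\ge\OPT(\sigma)-n$, and (b) holds.

If $i$ was removed because $G_{r,i}\ge r$, then (a) holds since $\mu_i\ge\Lambda$.

Otherwise $v_i(P_r)\ge2nr$.
Then $v_i(M)\ge v_i(A_i^*)+v_i(P_r)-n\ge\OPT(\sigma)+nr$, and again (a) holds.
\qed\end{proof}

\subsection{Online Rounding}
The next two lemmas adapt known techniques, and we prove them for completeness.
The idea of coupling three stationary walks so that their steps add up to a sign is due to Aden-Ali~\cite{AA26}, building on Liu et al.~\cite{LSS22}; see also Altschuler and Tikhomirov~\cite{AT26}.
For our purposes, Metropolis walks for a Laplace density suffice.

\begin{lemma}\label{lem:sign}
There is a polynomial-time randomized online algorithm that, for any fixed sequence $a_1,\dots,a_T\in\mathbb R^d$ with $\|a_t\|_1\le2$, chooses signs $s_t\in\{\pm1\}$ such that every coordinate $Z$ of $\sum_ts_ta_t$ satisfies $\|Z\|_\psi\le60$.
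It does not need to know $T$.
\end{lemma}
\begin{proof}
Draw $Y_1,Y_2,Y_3\in\mathbb R^d$ from the density $F(y)=10^{-d}e^{-\|y\|_1/5}$.
When a vector $a$ arrives, put
\[
p_k^\pm=\frac14\min\Bigl\{1,\frac{F(Y_k\pm a)}{F(Y_k)}\Bigr\}\quad(k=1,2,3),
\qquad
\gamma=\frac1{12}\Bigl(\sum_{k=1}^3(p_k^++p_k^-)-1\Bigr).
\]
Since $e^{-2/5}>2/3$, we have $p_k^\pm\in[1/6,1/4]$ and $\gamma\in[0,1/24]$.
Draw $\xi\in\{-1,0,1\}^3$ as follows.
Each of the six nonconstant vectors in $\{\pm1\}^3$ has probability $\gamma$, and $\pm\chi_k$ has probability $p_k^\pm-3\gamma\ge0$.
These probabilities sum to $6\gamma+(12\gamma+1)-18\gamma=1$.
Output the sign $\xi_1+\xi_2+\xi_3\in\{\pm1\}$, and set $Y_k\ot Y_k+\xi_ka$ for each $k$.

Given the past, $\xi_k=\pm1$ with probability exactly $p_k^\pm$.
Thus each $Y_k$ on its own makes a Metropolis step.
This step preserves the density $F$, because the flow between $y$ and $y+a$ equals $\frac14\min\{F(y),F(y+a)\}$ in both directions.

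The vector $\sum_ts_ta_t$ is the final value of $Y_1+Y_2+Y_3$ minus its initial value.
Each of its coordinates is therefore a signed sum of six variables with density $e^{-|y|/5}/10$.
Such a variable $Y$ has $\E[e^{|Y|/10}]=2$, and the triangle inequality completes the proof.
\qed\end{proof}

We pass from signs to allocations by rounding one binary digit at a time, as in Lov\'asz et al.~\cite{LSV86}.

\begin{lemma}\label{lem:round}
The output of Algorithm~\ref{alg:frac} can be rounded online, in polynomial time, to a random allocation $A$ such that
$Z_{i,r}\coloneqq v_i(A_i\cap M_{i,r})-w_i(M_{i,r})$ satisfies $\|Z_{i,r}\|_\psi\le124/r$ for all $i\in N$ and $r\in\{1\}\cup R$.
\end{lemma}
\begin{proof}
We use vectors indexed by $N\times\{0,\dots,L\}$.
For an agent $i$ and an item $e$, take the largest $\ell\le L$ with $v_i(e)\le2^{-\ell}$.
Let $a_i(e)$ have the entry $2^\ell v_i(e)\le1$ at $(i,\ell)$ and zeros elsewhere.
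Let $B_1,B_2,\dots$ be independent copies of the algorithm of Lemma~\ref{lem:sign}, each created when first needed.

When $e_j$ arrives, replace $x(e_j)$ by a probability vector $q$ whose entries are multiples of $2^{-j}$, changing each entry deterministically by at most $2^{-j}$.
Then do the following for $b=j,j-1,\dots,1$.
At this point the entries of $q$ are multiples of $2^{-b}$ with sum $1$, so an even number of them are odd multiples.
Pair up the corresponding agents in increasing order.
For each pair $(i,p)$, feed $a_i(e_j)-a_p(e_j)$ to $B_b$, obtain a sign $s$, and set $q_i\ot q_i+s2^{-b}$ and $q_p\ot q_p-s2^{-b}$.
Now $q$ is a probability vector whose entries are multiples of $2^{1-b}$.
After $b=1$ it is a unit vector, which names the recipient of $e_j$.

Let $S_b$ be the signed sum of all the vectors fed to $B_b$. Then
\[
W\coloneqq\sum_{e\in M}\sum_{i\in N}\bigl(\mathbf 1[e\in A_i]-x_i(e)\bigr)a_i(e)=S_0+\sum_{b=1}^m2^{-b}S_b,
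\]
where $S_0$ comes from the initial replacements and has entries of absolute value at most $\sum_j2^{-j}\le1$.
The entire sequence fed to $B_b$ is determined by $\sigma$ and the random choices of $B_{b+1},\dots,B_m$.
Conditioning on those choices and applying Lemma~\ref{lem:sign}, we see that every coordinate of $S_b$ has norm at most $60$.
Hence $\|W_{i,\ell}\|_\psi\le1/\ln2+60\le62$.
Finally, $Z_{i,r}=\sum_{\ell=\log_2r}^{L}2^{-\ell}W_{i,\ell}$, so $\|Z_{i,r}\|_\psi\le124/r$.
\qed\end{proof}

We now combine the two parts.

\begin{proof}[of Theorem~\ref{thm:rand}]
Run Algorithm~\ref{alg:frac} and round it by Lemma~\ref{lem:round}.
For each agent $i$, let $r_i$ be the largest $r\in\{1\}\cup R$ for which she is $r$-safe; this number is not random.
For each $r$, at most $256r^7$ agents have $r_i=r$.
For $r<2^L$ this is Lemma~\ref{lem:safe} applied to $2r$, and for $r=2^L$ it follows from $n\le2^L$.

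Put $\zeta_i=|Z_{i,1}|$ if (a) holds for $r_i$, and $\zeta_i=r_i|Z_{i,r_i}|$ otherwise.
In both cases $\|\zeta_i\|_\psi\le124$.
In the first case $v_i(A_i)\ge\Lambda-6-(\zeta_i-r_i)$.
In the second case (b) gives
\[
v_i(A_i)\ge\Lambda-6-\zeta_i/r_i=\Lambda-7-(\zeta_i-r_i)/r_i.
\]
Therefore $\ALG(\sigma)\ge\Lambda-7-\Delta$, where $\Delta=\max_i(\zeta_i-r_i)_+$.
Using $e^{-u}\le8!/u^8$ for $u>0$ and $\sum_{r\in\{1\}\cup R}1/r\le2$, we obtain
\[
\E[e^{\Delta/124}]\le1+2\sum_{i\in N}e^{-r_i/124}\le1+512\sum_{r\in\{1\}\cup R}r^7e^{-r/124}\le1+1024\cdot8!\cdot124^8<e^{56.2}.
\]
Since $7+124\cdot56.2<7000$, the two claims follow from Jensen's and Markov's inequalities.
\qed\end{proof}

\section{Impossibilities}\label{sec:hard}
As in~\cite{KS}, we turn a shortfall of one agent into a loss of welfare by making the other agents rich.
Given a sequence $\sigma$ with item set $M$ and an agent $i$, let $\sigma^i$ consist of $\sigma$ followed by $\lceil v_i(M)\rceil$ items with value vector $\chi_p$ for each $p\ne i$.
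If $A$ is the algorithm's allocation of $M$ and $\mu_i=v_i(M)/n$, then
\begin{equation}\label{eq:pad}
\OPT(\sigma^i)/n=\mu_i\qquad\text{and}\qquad\ALG(\sigma^i)\le v_i(A_i).
\end{equation}

\subsection{Deterministic Algorithms}
Theorems~\ref{thm:fixed} and~\ref{thm:main} are tight up to absolute constants over the whole range of the parameters.
(When $\OPT(\sigma)\le n$, the trivial bound $\OPT(\sigma)/n$ on the loss is the tight one.)

\begin{theorem}\label{thm:det_hard}
Let $n\ge2$, and let $\ALG$ be a deterministic online algorithm.
\begin{enumerate}
\item[(i)] For every $\mu>0$, there is a sequence $\sigma$ with $\OPT(\sigma)/n\le\mu$ and
$\ALG(\sigma)\le\OPT(\sigma)/n-\frac1{45}\min\{\mu,\sqrt\mu\}$.
\item[(ii)] If $\epsilon\in(0,1)$ and $\ALG(\sigma)\ge\frac{1-\epsilon}n\OPT(\sigma)-\alpha$ for all $\sigma$, then $\alpha\ge\frac{1-\epsilon}{2000\epsilon}$.
\end{enumerate}
\end{theorem}

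The adversaries of~\cite{BKPP18,KS} offer smaller values to agents who are behind.
Ours does so too, but it chooses the values so that the algorithm's decision has no effect on a potential.

\begin{lemma}\label{lem:adversary}
For every $c\ge1$ and every deterministic algorithm, there is a sequence of at most $500nc^2$ items after which $v_i(A_i)\le\mu_i-c$ for some $i\in N$.
\end{lemma}
\begin{proof}
With bundles and shares referring to the items presented so far, define
\[
y_i=3c+v_i(A_i)-\mu_i,\qquad H(y)=y+c\ln y,\qquad\Psi=\sum_{i\in N}H(y_i).
\]
The adversary stops as soon as some $y_i\le2c$.
Until then, it presents the item whose values $v_i$ satisfy
\begin{equation}\label{eq:equalize}
H\bigl(y_i+v_i-v_i/n\bigr)-H\bigl(y_i-v_i/n\bigr)=1\qquad(\forall i\in N).
\end{equation}
For $v_i\in[0,1]$ both arguments exceed $c$, and $1\le H'\le2$ on $[c,\infty)$.
So the left-hand side is increasing in $v_i$ and lies between $v_i$ and $2v_i$, and \eqref{eq:equalize} has a unique solution $v_i\in[1/2,1]$.

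By \eqref{eq:equalize}, the new value of $\Psi$ is $1+\sum_iH(y_i-v_i/n)$, whoever receives the item.
We may therefore compute it as an expectation over a uniformly random recipient.
The increment $\delta_i$ of $y_i$ then has mean $0$ and variance $v_i^2(n-1)/n^2\ge1/(8n)$.
As $H''(y)=-c/y^2$ and $\delta_i\le1$, Taylor's theorem gives
\[
H(y_i+\delta_i)\le H(y_i)+H'(y_i)\delta_i-\frac{c\,\delta_i^2}{2(y_i+1)^2}.
\]
Let $\bar y$ be the average of the $y_i$.
By Jensen's inequality, $\Psi$ decreases by at least
\[
\frac{c}{16n}\sum_{i\in N}\frac1{(y_i+1)^2}\ge\frac{c}{16(\bar y+1)^2}.
\]
In particular, $\Psi$ never exceeds its initial value $nH(3c)$.
While all $y_i>2c$, this gives $\bar y+c\ln(2c)\le H(3c)$, and so $\bar y+1\le3c+c\ln\frac32+1\le\frac92c$.
Hence every item decreases $\Psi$ by at least $1/(324c)$.

If the adversary has not stopped after $T$ items, then $\Psi>nH(2c)>nH(3c)-\frac32nc$, and so $T<486nc^2$.
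Thus it stops after at most $486nc^2+1\le500nc^2$ items.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:det_hard}]
By Lemma~\ref{lem:adversary} and \eqref{eq:pad}, for each $c\ge1$ there is a sequence $\sigma$ with
\begin{equation}\label{eq:long}
\OPT(\sigma)/n\le500c^2\qquad\text{and}\qquad\ALG(\sigma)\le\OPT(\sigma)/n-c.
\end{equation}
Also, after $n-1$ items of value $t\in(0,1]$ for everyone, some agent has nothing.
So \eqref{eq:pad} gives a sequence $\sigma$ with
\begin{equation}\label{eq:short}
t/2\le\OPT(\sigma)/n\le t\qquad\text{and}\qquad\ALG(\sigma)=0.
\end{equation}

For (i), use \eqref{eq:long} with $c=\sqrt{\mu/500}$ if $\mu\ge500$, and \eqref{eq:short} with $t=\min\{1,\mu\}$ otherwise.
Both cases give the claim because $2\sqrt{500}<45$.

For (ii), if $\epsilon\le1/1000$, then \eqref{eq:long} with $c=1/(1000\epsilon)$ gives $\alpha\ge c-500\epsilon c^2=1/(2000\epsilon)$.
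Otherwise, \eqref{eq:short} with $t=1$ gives $\alpha\ge(1-\epsilon)/2\ge(1-\epsilon)/(2000\epsilon)$.
\qed\end{proof}

\begin{remark}
These adversaries succeed against every sequence of decisions.
The loss in (i) can therefore be forced with probability one on a randomized algorithm, provided that the adversary sees the past recipients.
So Theorem~\ref{thm:rand} cannot be extended to adaptive adversaries.
\end{remark}

\subsection{Randomized Algorithms}
The constant in Theorem~\ref{thm:rand} cannot be replaced by a quantity that tends to zero with $n$, and it cannot be removed for any $n$.

\begin{theorem}\label{thm:rand_hard}
There is an absolute constant $\alpha_0>0$ with the following property.
If $n\ge2$ and a randomized online algorithm satisfies $\E[\ALG(\sigma)]\ge\OPT(\sigma)/n-\alpha$ for all $\sigma$, then $\alpha\ge\alpha_0$.
For $n\ge3$, we have $\alpha\ge1/32$.
\end{theorem}
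\begin{proof}
Suppose first that $n\ge4$, and let $h=\lceil n/8\rceil$.
Present $2h$ items of value $1$ for everyone.
Then choose a uniformly random pair of agents, and present $h$ items with value vector $\chi_p$ for each agent $p$ outside the pair.
The optimum is $h$.
If agent $i$ receives $k_i$ of the first $2h$ items, then
$\sum_{i\ne p}\min\{k_i,k_p\}\le\sum_{i\ne p}k_ik_p\le2h(2h-1)$, where the sums range over ordered pairs.
The chosen pair is independent of the $k_i$, so
\[
\alpha\ge\frac hn-\frac{2h(2h-1)}{n(n-1)}=\frac hn\Bigl(1-\frac{4h-2}{n-1}\Bigr)\ge\frac18\cdot\frac14.
\]
Here we used $4h-2=2$ for $4\le n\le8$, and $4h-2\le(n+3)/2\le\frac34(n-1)$ for $n\ge9$.

For $n=3$, we use an instance from~\cite{KS}.
Choose a uniformly random permutation $\tau$, and for $j=1,2,3$ let $e_j$ have value $1$ for $\tau(j),\dots,\tau(3)$ and $0$ for the others.
The optimum is $1$.
The welfare is $0$ unless each $e_j$ goes to $\tau(j)$, which happens with probability at most $1/6$.
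Thus $\alpha\ge1/3-1/6=1/6$.

For $n=2$, we measure values in units of $1/12$ and consider three items with value vectors $(8,1)$, $(4,4)$, and $(12,12)$.
After each prefix, the expected welfare must be at least half of the optimum minus $\alpha$.
By \eqref{eq:pad}, each agent's expected utility must also be at least her share minus $\alpha$.
These are finitely many linear inequalities on $\alpha$ and the distribution of the eight possible allocations.
By compactness, it suffices to show that they are infeasible for $\alpha=0$.

Assume that they hold with $\alpha=0$.
All values are positive, so by induction each item goes to each agent with probability exactly $1/2$.
After two items, the utilities $(u_1,u_2)$ are therefore $(8,4)$ or $(4,1)$ with some probability $q$ each, and $(12,0)$ or $(0,5)$ with probability $\frac12-q$ each.
The optimum for two items is $4$, so $5q\ge2$.
The agent who does not receive $e_3$ keeps her utility, so the expected final welfare is at most
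\[
\E[u_2]+\E\bigl[(u_1-u_2)\mathbf 1[e_3\in A_2]\bigr]\le\frac52+4\cdot\frac12+8\Bigl(\frac12-q\Bigr)\le5.3.
\]
The optimum for three items is $12$, and $5.3<6$, a contradiction.
\qed\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Under adversarial arrival, the optimal additive loss relative to $\OPT/n$ is $\Theta(\min\{\OPT/n,\sqrt{\OPT/n}\})$ for deterministic algorithms and $\Theta(1)$ for randomized ones.
Both statements hold uniformly in $n$, and both bounds are attained in polynomial time.

We have not determined the best constants.
Also, unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:rand} compares the agents with $\OPT/n$ rather than with their own shares, and its proof uses the disjointness of the optimal bundles.
We do not know whether a randomized algorithm can achieve $\E[\max_i(\mu_i-v_i(A_i))]=O(1)$ with a constant independent of $n$.

\begin{thebibliography}{99}
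\bibitem{AA26} Aden-Ali, I.: Optimal online discrepancy minimization in linear time. arXiv:2607.04388 (2026)
\bibitem{AW20} Aleksandrov, M., Walsh, T.: Online fair division: A survey. In: Proc.\ AAAI (2020)
\bibitem{AT26} Altschuler, D.J., Tikhomirov, K.: Online Beck--Fiala down to logarithmic sparsity. arXiv:2607.14238 (2026)
\bibitem{BS06} Bansal, N., Sviridenko, M.: The Santa Claus problem. In: Proc.\ STOC (2006)
\bibitem{BKPP18} Benad\`e, G., Kazachkov, A.M., Procaccia, A.D., Psomas, C.-A.: How to make envy vanish over time. In: Proc.\ EC (2018)
\bibitem{Choo25} Choo, D., Fu, W., Khu, D., Neoh, T.Y., Poon, T.-Y., Teh, N.: Approximate proportionality in online fair division. arXiv:2508.03253 (2025)
\bibitem{DS26} Du, Y., Sun, A.: Online fair division: Pushing the frontier of approximate proportionality. arXiv:2609.13650 (2026)
\bibitem{HKPS22} Hajiaghayi, M., Khani, M., Panigrahi, D., Springer, M.: Online algorithms for the Santa Claus problem. In: Proc.\ NeurIPS (2022). arXiv:2210.07333
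\bibitem{HPVX25} Halpern, D., Psomas, A., Verma, P., Xie, D.: Online envy minimization and multicolor discrepancy: Equivalences and separations. arXiv:2502.14624 (2025)
\bibitem{KSH26} Kahana, I., Segal-Halevi, E., Hazon, N.: Perpetual fully-online approximate fairness. arXiv:2605.19844 (2026)
\bibitem{KS} Kawase, Y., Sumita, H.: Online max-min fair allocation. In: Proc.\ SAGT (2022). Preprint on arXiv, November 2021
\bibitem{KRR24} Kulkarni, J., Reis, V., Rothvoss, T.: Optimal online discrepancy minimization. In: Proc.\ STOC (2024)
\bibitem{LSS22} Liu, Y.P., Sah, A., Sawhney, M.: A Gaussian fixed point random walk. In: Proc.\ ITCS (2022). arXiv:2104.07009
\bibitem{LSV86} Lov\'asz, L., Spencer, J., Vesztergombi, K.: Discrepancy of set-systems and matrices. European Journal of Combinatorics \textbf{7}, 151--160 (1986)
\bibitem{NT26} Neoh, T.Y., Teh, N.: Closing gaps in online fair division. arXiv:2609.05310 (2026)
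\end{thebibliography}

\end{document}
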